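\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]

\DeclareMathOperator{\tw}{tw}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\CMSO}{\textsf{CMSO}$_2$\xspace}

\title{Sparse induced subgraphs in graphs with few\\ anticomplete models of a planar graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a planar graph. We consider graphs that contain no $k$ pairwise anticomplete minor models of $H$. We show that in these graphs one can find, in polynomial time, a maximum-weight induced subgraph of bounded treewidth with any fixed \CMSO property. This covers \textsc{Feedback Vertex Set} and \textsc{Max Weight Independent Set}. For the latter, quasipolynomial-time algorithms were given by Bonamy et al.\ for $H=K_3$, and by Chudnovsky, Reinald, and Thomass\'e in general. The assumption that $H$ is planar is necessary unless $\mathsf{P}=\mathsf{NP}$.

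The main tool extends the theorem of Farber and Alekseev on maximal independent sets in $kK_2$-free graphs. Every graph without $k$ pairwise anticomplete $K_{s,s}$ subgraphs has polynomially many biclique-free induced subgraphs such that each of its $K_{s,s}$-free induced subgraphs lies in one of them. This characterizes the hereditary classes that admit such covers.
\end{abstract}

\section{Introduction}

Many problems that are hard in general become easy once cliques and bicliques are forbidden together with some other structure. Hereditary classes are typically dense, however, and an algorithm for their sparse members usually says little about the rest. In this paper we determine when the dense parts of a graph can be removed at polynomial cost, and we apply this to a large family of problems.

\paragraph{Sparse induced subgraphs.}
Fix an integer $d$ and a \CMSO formula $\psi$ with one free vertex set variable. The following problem goes back to Fomin, Todinca, and Villanger~\cite{FTV}.

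\begin{center}
\fbox{\parbox{0.92\textwidth}{
$(\tw\le d,\psi)$-MWIS\\[2pt]
\emph{Input:} A graph $G$ with positive rational vertex weights.\\
\emph{Task:} Among all pairs $X\subseteq F\subseteq V(G)$ with $\tw(G[F])\le d$ and $G[F]\models\psi(X)$, find one that maximizes the weight of $X$, or report that there is none.}}
\end{center}

Its special cases include \textsc{Max Weight Independent Set} (MWIS), \textsc{Feedback Vertex Set}, \textsc{Even Cycle Transversal}, \textsc{Max Induced Matching}, and \textsc{Longest Induced Path}. In $P_t$-free graphs it is solvable in quasipolynomial time~\cite{GLPPR}. Polynomial-time algorithms were given for $P_5$-free graphs~\cite{ACPRS}, for graphs of bounded induced matching treewidth~\cite{BFK}, and, by Chudnovsky, Czy\.zewska, Kluk, Pilipczuk, and Rz\k{a}\.zewski~\cite{CCKPR}, for $P_7$-free graphs of bounded clique number. The last paper proposes bounded clique number as an intermediate goal on the way to general results. Our starting point is the question of when such an assumption can be made without loss of generality.

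\paragraph{Excluding anticomplete minor models.}
Gartland and Lokshtanov~\cite{Gartland} conjectured that $(\tw\le d,\psi)$-MWIS and \textsc{List 3-Coloring} are polynomial-time solvable in every class that excludes a planar induced minor. This is false in general unless $\mathsf P=\mathsf{NP}$, as shown by Bonnet and Chang~\cite{BC}, and it fails even when the excluded graph is a tree~\cite{CMPR}. The task is now to find out where it holds.

Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. An \emph{$H$-model} is a vertex set that induces a graph with $H$ as a minor. Let $\G(H,k)$ be the class of graphs with no $k$ pairwise anticomplete $H$-models. These classes contain all complete and all complete bipartite graphs when $k\ge2$ and $H$ has an edge.

The class $\G(K_2,k)$ consists of the $kK_2$-free graphs. They have polynomially many maximal independent sets, by results of Farber~\cite{Farber} and Alekseev~\cite{Alekseev}. The class $\G(K_3,k)$ consists of the graphs with no $k$ anticomplete cycles. Bonamy et al.~\cite{Bonamy} proved that its biclique-free members have feedback vertex sets of logarithmic size. They deduced a quasipolynomial-time algorithm for MWIS in the whole class and conjectured that a polynomial-time one exists. Chudnovsky, Reinald, and Thomass\'e~\cite{CRT} considered all planar graphs $H$. They proved an induced Erd\H{o}s--P\'osa property and obtained a quasipolynomial-time algorithm for independent sets. For approximation schemes in related classes, see~\cite{BCMPR,NR}.

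\paragraph{Our contribution.}
We solve the whole family of problems in polynomial time in all these classes.

\begin{theorem}\label{thm:main}
For every planar graph $H$, integers $k,d$, and \CMSO formula $\psi$, the problems $(\tw\le d,\psi)$-MWIS and \textsc{List 3-Coloring} can be solved in polynomial time in $\G(H,k)$.
\end{theorem}

If $H$ is not planar, then $\G(H,k)$ contains all planar graphs, where MWIS and \textsc{3-Coloring} are \textsf{NP}-hard~\cite{GJS}. Thus Theorem~\ref{thm:main} is one side of a dichotomy. It proves the conjecture of Bonamy et al. It also proves the conjecture of Gartland and Lokshtanov for every excluded induced minor that is a planar disjoint union of cliques, since such a graph is an induced subgraph of some $kK_4$. We know of no earlier polynomial-time algorithm for \textsc{Feedback Vertex Set} even in graphs with no two anticomplete cycles.

The main ingredient has nothing to do with minors. An \emph{$s$-biclique} is a set of $2s$ vertices that spans $K_{s,s}$ as a subgraph, not necessarily induced. A graph or vertex set is \emph{$s$-sparse} if it contains no $s$-biclique.

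\begin{theorem}\label{thm:cover}
For all $k,s\ge1$ there are an integer $t$ and a polynomial-time algorithm with the following property. Given a graph $G$ with no $k$ pairwise anticomplete $s$-bicliques, it outputs a family of $t$-sparse subsets of $V(G)$ such that every $s$-sparse subset of $V(G)$ is contained in a member of the family.
\end{theorem}

The hypothesis is necessary. Suppose that $G$ consists of $k$ pairwise anticomplete $t$-bicliques, and pick one random vertex from each. The resulting independent set lies in a given $t$-sparse set with probability at most $(1-\frac1{2t})^k$, so exponentially many $t$-sparse sets are needed. Hence a hereditary class admits polynomial covers as in Theorem~\ref{thm:cover} if and only if, for some $k$ and $s$, its members have no $k$ pairwise anticomplete $s$-bicliques.

In such a class, any search for an optimal sparse induced subgraph reduces to the biclique-free members. The standard way to destroy pairwise touching subgraphs is to branch on a vertex that sees many of them, as in~\cite{Bonamy,NR}, and this gives covers of size $n^{\Oh(\log n)}$.

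\subsection{Technical overview}

\paragraph{Covering sparse sets.}
Let $S$ be an unknown sparse set. We prove Theorem~\ref{thm:cover} by induction on $k$. For every $s$-biclique $Q$, induction covers $S\setminus N[Q]$. The difficulty is that any bounded number of bicliques may have many common neighbors in $S$.

If the clique number is bounded, then neighborhoods have bounded VC-dimension. The minimax theorem and $\varepsilon$-approximations then give the result. This way of combining the two tools is due to Bousquet, Lagoutte, and Thomass\'e~\cite{BLT}; see also Moran and Yehudayoff~\cite{MY}. So it suffices to put $S$ in a set of bounded clique number.

For this we use fractional covers: vertex weights such that the neighborhood of every biclique has large weight. The vertices with light neighborhoods then form a sparse set. Let $\tau$ be the least weight of such a cover supported on $S$. We show that a slightly weaker cover of weight at most $\tau$ is supported on a part of $S$ to which induction applies. The algorithm cannot find this cover, but it can solve a linear program on a known superset of its support. Sparsity shows that the computed cover loses only $\Oh(\tau^s)$ vertices of $S$. The minimality of $\tau$ shows that boundedly many bicliques have only boundedly many common neighbors among these. So the lost vertices are recovered by induction.

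\paragraph{The sparse case.}
A sparse graph in $\G(H,k)$ has a set $Z$ of $\Oh(\log n)$ vertices meeting all $H$-models. This is enough for MWIS and \textsc{List 3-Coloring}. It is not enough for a general formula $\psi$, because a solution can link the vertices of $Z$ in $2^{\Theta(|Z|\log|Z|)}$ ways.

We show that, apart from $\Oh(|Z|)$ exceptions, a connected set with many neighbors in $Z$ must have many neighbors in one fixed subset of $Z$ of bounded size. A solution of bounded treewidth contains only boundedly many disjoint connected sets of this kind. After guessing a few more vertices, each component of the solution therefore attaches to one of only $\Oh(\log n)$ small sets. Dynamic programming then has polynomially many states.

Sections~\ref{sec:cover} and~\ref{sec:sparse} carry out these two steps, and Section~\ref{sec:main} combines them.

\section{Preliminaries}

Graphs are finite and simple, and $n=|V(G)|$. We write $N(A)$ and $N[A]$ for the open and closed neighborhood of a set $A$. A set is \emph{connected} if it is nonempty and induces a connected graph. For a weight function $x$ we write $x(A)=\sum_{v\in A}x(v)$, where $x$ is zero outside its domain. An $s$-sparse graph has clique number less than $2s$.

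\subsection{Tree decompositions}

Tree decompositions $(T,\beta)$ are rooted. One of bounded width can be found in linear time whenever it exists~\cite{Bodlaender}. The next lemma is standard; part~(c) is the closure used for protrusion decompositions~\cite{FLMS,Kim}.

\begin{lemma}\label{lem:tree}
Let $(T,\beta)$ be a tree decomposition of width at most $w$ of a graph $J$.
\begin{enumerate}
\item[(a)] For every family $\D$ of connected sets there are, for some $p$, pairwise anticomplete $D_1,\dots,D_p\in\D$ and $p$ bags whose union meets every member of $\D$. The bags can be found in polynomial time if one can test in polynomial time whether a given set contains a member of $\D$.
\item[(b)] If each of $\D_1,\dots,\D_q$ consists of $q(w+1)$ pairwise disjoint connected sets, then there are pairwise anticomplete sets $D_1\in\D_1,\dots,D_q\in\D_q$.
\item[(c)] Any $p$ bags can be extended to at most $2p$ bags, with union $Y$, such that each component of $J-Y$ has at most $2(w+1)$ neighbors in $Y$.
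\end{enumerate}
\end{lemma}
\begin{proof}
The nodes whose bags meet a connected set form a subtree; call its highest node the \emph{top} of the set. Let $D$ be a set whose top $u$ is deepest. If another set is not anticomplete to $D$, then it meets a bag in the subtree of $u$, and hence it meets $\beta(u)$.

For (a), select $D$ and $\beta(u)$, discard all sets meeting $\beta(u)$, and repeat. The node $u$ can be found by testing each subtree. For (b), do the same, always choosing among the families not yet served. Each step discards at most $w+1$ sets from each family.

For (c), close the $p$ nodes under taking lowest common ancestors. This gives at most $2p$ nodes, and each component of the rest of $T$ is adjacent to at most two of them.
\end{proof}

\subsection{VC-dimension}

A set $P$ is \emph{shattered} by a set system if every subset of $P$ is the intersection of $P$ with a member. The \emph{VC-dimension} is the largest size of a shattered set. Bounded VC-dimension is preserved by passing to the dual system and by taking unions of boundedly many members~\cite[Chapter~10]{Matousek}.

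\begin{theorem}[Vapnik and Chervonenkis~\cite{VC}]\label{thm:vc}
For all $D$ and $\varepsilon>0$ there is $r_0$ with the following property. Consider a finite set system of VC-dimension at most $D$, a probability measure on its ground set, and $r\ge r_0$ independent samples. With probability at least $3/4$, the fraction of samples in each member differs from the measure of that member by at most $\varepsilon$.
\end{theorem}

\subsection{Minors and sparsity}

The class $\G(H,k)$ is closed under deleting vertices and contracting edges, because anticomplete models can be lifted back. If $H$ has $h$ vertices, then $K_{h,h}$ has $H$ as a minor. We use the following results.

\begin{theorem}\label{thm:known}
Fix a planar graph $H$ and an integer $k$.
\begin{enumerate}
\item[(a)] There is $\eta$ such that every graph with no $H$-model has treewidth at most $\eta$~\cite{RS}.
\item[(b)] A minimum set $Z$ meeting all $H$-models of a graph can be found in time $2^{\Oh(|Z|)}n^{\Oh(1)}$~\cite{Kim}.
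\item[(c)] For every $\Delta$, the graphs in $\G(H,k)$ of maximum degree at most $\Delta$ have bounded treewidth~\cite{Korhonen}.
\item[(d)] For every $t$ there is an integer $\delta\ge1$ such that each $t$-sparse $G\in\G(H,k)$ has at most $\delta n$ edges~\cite{KO}, and for each $Z\subseteq V(G)$ there are at most $\delta(|Z|+1)$ distinct sets $N(v)\cap Z$~\cite{Dvorak,RSS}.
\end{enumerate}
\end{theorem}

For (c), Korhonen~\cite{Korhonen} proves that graphs of bounded degree and large treewidth have a large grid as an induced minor, and a large grid is not in $\G(H,k)$. For (d), graphs in $\G(H,k)$ contain no induced subdivision of $kH$. The $t$-sparse graphs with this property have bounded average degree~\cite{KO} and even bounded expansion~\cite{Dvorak}. Classes of bounded expansion have linearly many neighborhoods on every vertex set~\cite{RSS}.

\subsection{\CMSO types}

A \emph{marked graph} is a graph with a distinguished vertex set $X$. A \emph{boundary} is a sequence of distinct vertices. We use Courcelle's theorem in the following standard form.

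\begin{theorem}[\cite{Courcelle,CE}]\label{thm:types}
Fix a \CMSO formula $\varphi(X)$ and an integer $\ell$. Marked graphs with a boundary of size at most $\ell$ can be divided into finitely many \emph{types} with the following properties.
\begin{enumerate}
\item[(a)] Let $(J,X)$ be a marked graph, and let $P\subseteq V(J)$ have a boundary that includes all vertices of $P$ with a neighbor outside $P$. Replacing $(J[P],X\cap P)$ by a marked graph with the same boundary and the same type does not change the truth of $\varphi$.
\item[(b)] On graphs of bounded treewidth, the type and the truth of $\varphi$ can be computed in polynomial time.
\end{enumerate}
\end{theorem}

Having treewidth at most $d$ is expressible in \CMSO, as it is characterized by finitely many excluded minors.

\section{Covering sparse induced subgraphs}\label{sec:cover}

In this section we prove Theorem~\ref{thm:cover}. Throughout, $G$ has no $k$ pairwise anticomplete $s$-bicliques.

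\subsection{Bounded clique number}

\begin{lemma}\label{lem:vc}
If $J$ is an induced subgraph of $G$ with clique number at most $\omega$, then the closed neighborhoods in $J$ have VC-dimension bounded in terms of $k$, $s$, and $\omega$.
\end{lemma}
\begin{proof}
By Ramsey's theorem, choose $r\ge2$ such that any $r$ vertices of $J$ include $ks$ pairwise nonadjacent ones. A large enough shattered set contains an independent set
\[ P=\{p_{I,a} : I\subseteq\{1,\dots,r\},\ 1\le a\le s\}. \]
For $1\le j\le r$, choose $u_j$ with $N[u_j]\cap P=\{p_{I,a}: j\in I\}$. These vertices are distinct and lie outside $P$. Take $ks$ pairwise nonadjacent ones, and split their indices into sets $I_1,\dots,I_k$ of size $s$. The sets $\{u_j:j\in I_i\}\cup\{p_{I_i,a}:1\le a\le s\}$ are $k$ pairwise anticomplete $s$-bicliques, a contradiction.
\end{proof}

A set $B\subseteq V(G)$ is \emph{$c$-definable} if, for some set $P$ of at most $c$ vertices, membership of $v$ in $B$ depends only on $N[v]\cap P$. For fixed $c$, all such sets can be listed in polynomial time.

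\begin{lemma}\label{lem:clean}
For every $\omega$ there is $c=c(k,s,\omega)$ with the following property. If $W\subseteq V(G)$ has clique number at most $\omega$ and $S\subseteq V(G)$ is $s$-sparse, then there is a $c$-definable set $B$ such that $(S\cup W)\cap B$ is $s$-sparse and $|S\setminus B|\le c$.
\end{lemma}
\begin{proof}
The graph $J=G[S\cup W]$ has clique number less than $\omega+2s$. By Lemma~\ref{lem:vc}, the system of sets $N_J[Q]$ with $|Q|=2s$ has bounded VC-dimension, and so does its dual. Let $\varepsilon=1/(4sk)$. Fix $r$ such that Theorem~\ref{thm:vc} applies to both systems with error $\varepsilon/2$, and such that $\varepsilon r/(4s)\ge s+1$.

For $U\subseteq V(J)$, let $\nu(U)$ be the largest number of pairwise anticomplete $s$-bicliques in $U$. Then $\nu(U)\le k-1$. We show that if $\nu(U)>0$, then there is a $2sr$-definable set $B_U$ such that
\[ \nu(U\cap B_U)<\nu(U)\qquad\text{and}\qquad |(S\cap U)\setminus B_U|\le r^2+s\tbinom rs . \]
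The lemma follows by starting from $U=V(J)$ and intersecting at most $k-1$ such sets.

If $|S\cap U|<r^2$, take $B_U=\emptyset$. Otherwise, let $\mathcal X$ be the nonempty polytope of probability measures on $S\cap U$ that give each vertex mass at most $1/r^2$. By the minimax theorem, one of the following two cases holds.

\medskip\noindent\textbf{Case 1.} \emph{Some $x\in\mathcal X$ has $x(N[Q])\ge\varepsilon$ for every $s$-biclique $Q\subseteq U$.}

Take $r$ independent samples from $x$. They are pairwise distinct with probability more than $1/2$. By Theorem~\ref{thm:vc}, there is therefore a set $P\subseteq S$ of size $r$ with $|N[Q]\cap P|\ge\varepsilon r/2$ for all these $Q$. Let $B_U=\{v:|N[v]\cap P|\le s\}$. Each $Q$ has a vertex $v$ with $|N[v]\cap P|\ge\varepsilon r/(4s)\ge s+1$, so $\nu(U\cap B_U)=0$. Every vertex of $S\setminus B_U$ has at least $s$ neighbors in $P$. As $S$ is $s$-sparse, there are at most $(s-1)\binom rs$ such vertices.

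\medskip\noindent\textbf{Case 2.} \emph{There is a random $s$-biclique $Q\subseteq U$ such that the numbers $\pi(v)=\Pr[v\in N[Q]]$ satisfy $\sum_v x(v)\pi(v)<\varepsilon$ for every $x\in\mathcal X$.}

Then fewer than $r^2$ vertices of $S\cap U$ have $\pi(v)\ge\varepsilon$. By Theorem~\ref{thm:vc} for the dual system, there are $s$-bicliques $Q_1,\dots,Q_r\subseteq U$ such that every other vertex of $S\cap U$ lies in $N[Q_i]$ for at most $3\varepsilon r/2$ indices $i$. Let $B_U$ be the set of all vertices of $G$ with this last property.

A family of pairwise anticomplete $s$-bicliques in $U\cap B_U$ has fewer than $2sk$ vertices in total. It thus meets $N[Q_i]$ for fewer than $2sk\cdot3\varepsilon r/2<r$ indices. So some $Q_i$ can be added to the family, and $\nu(U\cap B_U)<\nu(U)$.
\end{proof}

\subsection{Fractional covers}

Let $\Q$ be the family of all $s$-bicliques of $G$, and assume that $\Q\ne\emptyset$. A \emph{fractional $a$-cover on $Y$} is a function $x\colon Y\to[0,1]$ with $x(N[Q])\ge a$ for every $Q\in\Q$. Its \emph{weight} is $x(Y)$. Put
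\[ m=2s(2s+1)\qquad\text{and}\qquad M=3m. \]
A set $Y$ is \emph{$\ell$-simple} if there are at most $\ell$ members $Q_1,Q_2,\dots$ of $\Q$ such that $|Y\cap\bigcap_i N[Q_i]|\le\ell$. These are the sets that induction on $k$ will handle.

The next two lemmas concern a set $S$ that has a fractional $M$-cover. Let $\tau\ge M$ be the least weight of such a cover.

\begin{lemma}\label{lem:simple-cover}
There is an $\Oh_s(1)$-simple set $Y\subseteq S$ that has a fractional $m$-cover of weight at most $\tau$.
\end{lemma}
\begin{proof}
Let $y$ be a fractional $M$-cover on $S$ of weight $\tau$. Some $Q_0\in\Q$ has $y(N[Q_0])=M$, as otherwise $y$ could be scaled down. Put $S_0=S\cap N[Q_0]$. For $i=1,2,\dots$, choose $Q_i\in\Q$ to maximize $g_i=y(S_{i-1}\setminus N[Q_i])$, and put $S_i=S_{i-1}\cap N[Q_i]$. Then $M\ge g_1\ge g_2\ge\cdots$, and $g_i=0$ for all large $i$. Let $q=2m+1$.

Suppose first that $g_{i+q}\ge g_i/2>0$ for some $i$. Put $Y=S_{i-1}\setminus S_{i+q}$. This set is $(q+1)$-simple, as witnessed by $Q_i,\dots,Q_{i+q}$. It is a disjoint union of $q+1$ parts, each of $y$-weight between $g_i/2$ and $g_i$. Hence $x=y/g_i$ takes values in $[0,1]$ on $Y$, and
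\[ (q+1)/2\le x(Y)\le q+1\le\tau. \]
By the choice of $Q_i$, every $Q\in\Q$ has $x(Y\setminus N[Q])\le1$. So $x(Y\cap N[Q])\ge(q+1)/2-1=m$, as required.

Otherwise $g_{i+q}\le g_i/2$ for all $i$. Then $\sum_{i>jq}g_i\le 2^{1-j}qM$ for every $j$. Fix $j=\Oh_s(1)$ for which this is at most $m$.

If $y(S_{jq})<2m$, take $Y=S\setminus S_{jq}$. It is $(jq+1)$-simple, and the restriction of $y$ to it is a fractional $m$-cover because $M=3m$.

If $y(S_{jq})\ge2m$, take $i>jq$ with $g_i=0$. Then $y(S_{i-1})\ge m$, so $S_{i-1}$ has at least $m$ vertices of positive weight. As $g_i=0$, each of them lies in $N[Q]$ for every $Q\in\Q$. Let $Y$ consist of $m$ of them, each with weight $1$.
\end{proof}

\begin{lemma}\label{lem:small-simple}
Every $L\subseteq S$ with $|L|\le2\tau^s$ is $\Oh_s(1)$-simple.
\end{lemma}
\begin{proof}
If $\tau<4M^2$, then $|L|=\Oh_s(1)$ and there is nothing to prove. So assume that $\tau\ge4M^2$.

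Consider any nonempty $L'\subseteq S$, and give each of its vertices weight $\min\{1,\tau/(2|L'|)\}$. The total is less than $\tau$, so this is not a fractional $M$-cover. Hence some $Q\in\Q$ satisfies
\[ |L'\cap N[Q]|<\max\{M,\ 2M|L'|/\tau\}\le\max\{M,\ |L'|/\sqrt\tau\}. \]
Starting from $L$ and applying this at most $2s$ times leaves at most $M$ vertices.
\end{proof}

We also need a weighted form of the usual count of stars in a biclique-free graph.

\begin{lemma}\label{lem:heavy}
Let $U$ be $s$-sparse, and let $x\colon U\to[0,1]$ have total weight at most $\tau$. Then at most $\tau^s$ vertices $v\in U$ have $x(N(v))\ge s$.
\end{lemma}
\begin{proof}
Give each ordered $s$-tuple of distinct vertices of $U$ the product of their weights. The total is at most $\tau^s$. If $a=x(N(v))\ge s$, then the tuples inside $N(v)$ have total weight at least $a(a-1)\cdots(a-s+1)\ge s!$. Each tuple lies inside $N(v)$ for at most $s-1\le s!$ vertices $v\in U$. The bound follows.
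\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We use induction on $k$. If $\Q=\emptyset$, which includes the case $k=1$, output $\{V(G)\}$. Otherwise, for each $Q\in\Q$ the graph $G-N[Q]$ has no $k-1$ pairwise anticomplete $s$-bicliques. Induction gives a family $\F_Q$ of $t_0$-sparse sets for it, where $t_0$ is a constant.

Let $\ell\ge M$ be at least the constants in Lemmas~\ref{lem:simple-cover} and~\ref{lem:small-simple}. Let $\W$ consist of all unions of at most $\ell$ members of $\bigcup_Q\F_Q$ and at most $\ell$ single vertices. This family has polynomial size, and its members have clique number at most $2\ell t_0$. Every $s$-sparse $\ell$-simple set lies in a member of $\W$. Let $c=c(k,s,2\ell t_0)$ be given by Lemma~\ref{lem:clean}.

We build a family $\W^*\supseteq\W$ as follows. Go through all $W,W'\in\W$, all $c$-definable sets $B$, and all sets $E$ of at most $c$ vertices. By linear programming, find a fractional $m$-cover $x$ of least weight on $(W\cap B)\cup E$, if there is one. Put
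\[ U_x=\{v\in V(G): x(N[v])<2s+1\}, \]
and add $U_x\cup W'\cup E$ to $\W^*$. The set $U_x$ is $s$-sparse, since an $s$-biclique $Q\subseteq U_x$ would have $x(N[Q])<2s(2s+1)=m$. So all members of $\W^*$ have clique number at most $\omega^*=2s+2\ell t_0+c$.

\begin{claim}
Every $s$-sparse set $S$ lies in a member of $\W^*$.
\end{claim}
\begin{proof}
If $S$ has no fractional $M$-cover, then $|S\cap N[Q]|<M$ for some $Q\in\Q$. So $S$ is $\ell$-simple and lies in a member of $\W$.

Otherwise, let $\tau$ and $Y$ be as in Lemma~\ref{lem:simple-cover}. Choose $W\in\W$ containing $Y$. Let $B$ be given by Lemma~\ref{lem:clean} for $W$ and $S$, and put $E=S\setminus B$. Then $Y\subseteq(W\cap B)\cup E$. So for these choices the algorithm finds a cover $x$ of weight at most $\tau$.

Let $L=(S\cap B)\setminus U_x$. Each $v\in L$ has $x(N(v))\ge2s$. Hence $x(N(v)\cap W\cap B)\ge s$ or $x(N(v)\cap E)\ge s$. Apply Lemma~\ref{lem:heavy} twice: to the $s$-sparse set $(S\cup W)\cap B$ with $x$ restricted to $W\cap B$, and to $S$ with $x$ restricted to $E$. This gives $|L|\le2\tau^s$. By Lemma~\ref{lem:small-simple}, the set $L$ lies in some $W'\in\W$. Thus $S\subseteq U_x\cup W'\cup E$.
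\end{proof}

Finally, let $c^*=c(k,s,\omega^*)$ and $t=\max\{t_0,s+c^*\}$. Output all $t$-sparse sets of the form $(W^*\cap B)\cup E$, where $W^*\in\W^*$, the set $B$ is $c^*$-definable, and $|E|\le c^*$.

To see that this works, let $S\subseteq W^*$ be $s$-sparse. Take $B$ from Lemma~\ref{lem:clean} for $W^*$ and $S$, and put $E=S\setminus B$. Then $(W^*\cap B)\cup E$ contains $S$. It is an $s$-sparse set together with at most $c^*$ vertices, so it is $t$-sparse. The recursion has depth at most $k$, so the running time is polynomial.
\end{proof}

\section{Sparse graphs with few anticomplete models}\label{sec:sparse}

In this section $H$ is a connected planar graph with $h$ vertices, and $G$ is a $t$-sparse graph in $\G(H,k)$. Let $\eta$ and $\delta$ be given by Theorem~\ref{thm:known}. Implicit constants may depend on $H$, $k$, and $t$.

\subsection{Connected sets attached to a modulator}

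Throughout this subsection, $Z\subseteq V(G)$ satisfies $\tw(G-Z)\le\eta$, and $Z'\subseteq Z$.

Call a vertex outside $Z$ \emph{high} if it has at least $2\delta$ neighbors in $Z$. If there are $a$ high vertices, then counting edges gives $2\delta a\le\delta(a+|Z|)$. So there are at most $|Z|$ high vertices.

\begin{lemma}\label{lem:traces}
Let $\D$ be a family of pairwise disjoint connected sets in $G-Z$, each with at most $b$ neighbors in $Z'$. Then there are $\Oh_b(|Z'|+1)$ distinct sets $N(D)\cap Z'$ with $D\in\D$.
\end{lemma}
\begin{proof}
Contract each member of $\D$ to a vertex, and delete all other vertices outside $Z'$. The resulting graph is in $\G(H,k)$. By Theorem~\ref{thm:known}(d), it suffices to show that it is $t'$-sparse for $t'=\max\{t,b+\eta+1\}$.

A copy of $K_{t',t'}$ cannot lie inside $Z'$, so one side contains a contracted vertex. The other side then has at most $b$ vertices of $Z'$, and so at least $\eta+1$ contracted vertices. By the same argument, so does the first side. Thus $K_{\eta+1,\eta+1}$ is a minor of $G-Z$. This is impossible, since that graph has treewidth $\eta+1$.
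\end{proof}

\begin{lemma}\label{lem:guards}
There is $A\subseteq Z'$ with $|A|=\Oh(1)$ such that $G-Z-N(A)$ contains only $\Oh(|Z|)$ pairwise disjoint connected sets that each have at least $h$ neighbors in $Z'$.
\end{lemma}
\begin{proof}
We may assume that $Z'\ne\emptyset$. Let $b=h+2\delta$. Call a connected set in $G-Z$ \emph{tight} if it has between $h$ and $b$ neighbors in $Z'$. A connected set with at least $h$ neighbors in $Z'$ and no high vertex contains a tight set: grow a connected subset one vertex at a time. Call $N\subseteq Z'$ \emph{frequent} if there are $kh(\eta+1)$ pairwise disjoint tight sets $D$ with $N(D)\cap Z'=N$.

We claim that there are no $k'=k(2\delta b+1)$ pairwise disjoint frequent sets. Suppose that there are. Their union spans at most $\delta bk'$ edges. By Tur\'an's theorem, some $k$ of them, say $N_1,\dots,N_k$, are pairwise anticomplete. Apply Lemma~\ref{lem:tree}(b) in $G-Z$, using the family of tight sets for each $N_i$ exactly $h$ times. This gives $kh$ pairwise anticomplete tight sets, of which $h$ have neighborhood $N_i$ in $Z'$, for each $i$. The union of $N_i$ with its $h$ tight sets has a $K_{h,h}$ minor, so it is an $H$-model. These $k$ models are pairwise anticomplete, a contradiction.

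Let $A$ be the union of a maximal family of pairwise disjoint frequent sets. Then $|A|\le bk'$. Consider pairwise disjoint connected sets in $G-Z-N(A)$, each with at least $h$ neighbors in $Z'$. All but at most $|Z|$ of them contain a tight set; choose one in each. The neighborhoods of these tight sets in $Z'$ avoid $A$, so none is frequent. Hence each neighborhood occurs fewer than $kh(\eta+1)$ times. By Lemma~\ref{lem:traces}, there are only $\Oh(|Z|)$ distinct ones.
\end{proof}

\begin{corollary}\label{cor:guards}
For every fixed $r$, one can find in polynomial time pairwise disjoint sets $A_1,\dots,A_r\subseteq Z'$ of size $\Oh(1)$ and a set $Y\subseteq V(G)\setminus Z$ of size $\Oh_r(|Z|)$ with the following properties.
\begin{enumerate}
\item[(a)] If a connected set in $G-Z-Y$ has no neighbor in some $A_i$, then it has fewer than $h$ neighbors in $Z'\setminus(A_1\cup\dots\cup A_r)$.
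\item[(b)] Each component of $G-Z-Y$ has at most $2(\eta+1)$ neighbors in $Y$.
\end{enumerate}
\end{corollary}
\begin{proof}
Fix a tree decomposition of $G-Z$ of width at most $\eta$. For $i=1,\dots,r$, let $A_i$ be given by Lemma~\ref{lem:guards} for $Z_i=Z'\setminus(A_1\cup\dots\cup A_{i-1})$. By Lemma~\ref{lem:tree}(a), some $\Oh(|Z|)$ bags meet all connected sets in $G-Z-N(A_i)$ with at least $h$ neighbors in $Z_i$. The algorithm tries every candidate for $A_i$ and keeps one for which Lemma~\ref{lem:tree}(a) returns the fewest bags. Extend all the chosen bags using Lemma~\ref{lem:tree}(c), and let $Y$ be their union.
\end{proof}

\subsection{A logarithmic hitting set}

For $H=K_3$, the next theorem is the main result of Bonamy et al.~\cite{Bonamy}, and the idea of halving a potential by deleting a few vertices comes from there. The general statement is close to the subject of~\cite{CRT}, and we claim no novelty for it. We include a proof because it follows quickly from Corollary~\ref{cor:guards}.

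\begin{theorem}\label{thm:log}
If $n\ge2$, then $G$ has a set of $\Oh(\log n)$ vertices that meets all $H$-models.
\end{theorem}
\begin{proof}
Let $Z$ be a minimum such set, and assume that $L=|Z|\ge1$. Then $\tw(G-Z)\le\eta$. For $Z'\subseteq Z$, let $p(Z')$ be the largest number of pairwise disjoint connected sets in $G-Z$ that each have at least $2h$ neighbors in $Z'$.

\begin{claim}\label{cl:halve}
For every $Z'\subseteq Z$ there is $Z''\subseteq Z'$ with $|Z'\setminus Z''|=\Oh(1)$ and $p(Z'')\le p(Z')/2+\Oh(L)$.
\end{claim}
\begin{proof}
Apply Corollary~\ref{cor:guards} with $r=4h+4\delta$, and put $Z''=Z'\setminus(A_1\cup\dots\cup A_r)$. Only $\Oh(L)$ vertices are high or belong to $Y$. Let $D$ be a connected set in $G-Z$ that avoids these vertices and has at least $2h$ neighbors in $Z''$. It suffices to show that $D$ contains two disjoint connected sets with at least $2h$ neighbors in $Z'$ each.

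Suppose not, and fix a spanning tree of $G[D]$. Its subtrees with at least $2h$ neighbors in $Z'$ pairwise intersect, so they share a vertex $y$. Thus each component of the tree minus $y$ has fewer than $2h$ neighbors in $Z'$.

For each $z\in N(D)\cap Z''$, choose a set $D_z$ containing a neighbor of $z$ and consisting of $y$ and at most one of these components. As $y$ is not high, $D_z$ has fewer than $2h+2\delta=r/2$ neighbors in $Z'$. So it has no neighbor in $A_i$ for at least half of the indices $i$. By averaging, one index $i$ has this property for at least $h$ vertices $z$. The union of the corresponding sets $D_z$ is connected, has no neighbor in $A_i$, and has at least $h$ neighbors in $Z''$. This contradicts Corollary~\ref{cor:guards}(a).
\end{proof}

Since $p(Z)\le n$, applying Claim~\ref{cl:halve} $\lceil\log_2n\rceil$ times gives a partition $Z=Z_0\cup Z'$ with $|Z_0|=\Oh(\log n)$ and $p(Z')=\Oh(L)$. By Lemma~\ref{lem:tree}(a) and~(c), there is $Y\subseteq V(G)\setminus Z$ of size $\Oh(L)$ such that every component of $G-Z-Y$ has at most $b=2h+2(\eta+1)$ neighbors in $Z'\cup Y$. By Lemma~\ref{lem:traces}, applied to $Z'\cup Y\subseteq Z\cup Y$, these components have $\Oh(L)$ distinct neighborhoods in $Z'\cup Y$.

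Form a graph $J$ from $G-Z_0$ as follows. For each of these neighborhoods, contract one component having it to a vertex, and delete all other components. Then $J\in\G(H,k)$, and $J$ has $\Oh(L)$ edges. Choose a constant $\Delta\ge b$ such that the set $R$ of vertices of degree more than $\Delta$ in $J$ has size at most $L/2$. Note that $R\subseteq Z'\cup Y$. By Theorem~\ref{thm:known}(c), the graph $J-R$ has bounded treewidth.

It follows that $G-Z_0-R$ has bounded treewidth. Indeed, in a tree decomposition of $J-R$, replace each contracted vertex by its at most $b$ neighbors. For each component $C$ of $G-Z-Y$, the set $N(C)\setminus(Z_0\cup R)$ now lies in one bag. Attach there a tree decomposition of $G[C]$ of width at most $\eta$, with this set added to all its bags.

Minimal $H$-models are connected. By Lemma~\ref{lem:tree}(a), fewer than $k$ bags therefore meet all $H$-models of $G-Z_0-R$. The minimality of $Z$ gives $L\le|Z_0|+L/2+\Oh(1)$, so $L=\Oh(\log n)$.
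\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Adding edges to $H$ only enlarges $\G(H,k)$, so we may assume that $H$ is connected. Let $h=|V(H)|$ and $s=\max\{h,d+1\}$. Every $s$-biclique is an $H$-model, so Theorem~\ref{thm:cover} applies to all graphs in $\G(H,k)$. Every graph of treewidth at most $d$ is $s$-sparse. Hence it suffices to solve $(\tw\le d,\psi)$-MWIS in each of the $t$-sparse induced subgraphs given by Theorem~\ref{thm:cover} and return the best answer.

So let $G\in\G(H,k)$ be $t$-sparse, with $n\ge2$. By Theorems~\ref{thm:log} and~\ref{thm:known}, we can find in polynomial time a set $Z$ with $|Z|=\Oh(\log n)$ and $\tw(G-Z)\le\eta$. Implicit constants may now also depend on $d$ and $\psi$.

\paragraph{Frames.}
A \emph{frame} is a triple $(K,K',\Nn)$ such that:
\begin{itemize}
\item $Z\subseteq K\subseteq V(G)$, $|K|=\Oh(\log n)$, and $K'\subseteq K$;
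\item $\Nn$ is a family of $\Oh(\log n)$ subsets of $K'$, each of size $\Oh(1)$, and $\Nn$ is closed under taking subsets.
\end{itemize}
A set $F$ \emph{fits} the frame if $F\cap K=K'$ and every component $D$ of $G[F\setminus K]$ has $N(D)\cap K'\in\Nn$.

\begin{lemma}\label{lem:frames}
One can list in polynomial time a family of frames such that every $F\subseteq V(G)$ with $\tw(G[F])\le d$ fits one of them.
\end{lemma}
\begin{proof}
We describe guesses about $F$ with polynomially many outcomes in total. Guess $Z'=F\cap Z$. Apply Corollary~\ref{cor:guards} with $r=d+1$ to obtain $A_1,\dots,A_{d+1}$ and $Y$. Put $A=A_1\cup\dots\cup A_{d+1}$, and note that $A\subseteq F$ and $|A|=\Oh(1)$.

The graph $G[F]$ has no $K_{d+1,d+1}$ minor. So $F\setminus Z$ contains at most $d\binom{|A|}{d+1}$ pairwise disjoint connected sets that each have at least $d+1$ neighbors in $A$. By Lemma~\ref{lem:tree}(a), a set $R$ of $\Oh(1)$ vertices meets all such connected sets. Guess $R$, put $K=Z\cup Y\cup R$, and guess $K'=F\cap K$.

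Let $C$ be a component of $G-K-N(A_i)$ for some $i$. By Corollary~\ref{cor:guards}, it has at most $h+|A|+2(\eta+1)+|R|=\Oh(1)$ neighbors in $K'$. Let $\Nn$ consist of all subsets of the sets $N(C)\cap K'$, over all such $i$ and $C$. Applying Lemma~\ref{lem:traces} to $K'\subseteq K$, separately for each $i$, gives $|\Nn|=\Oh(\log n)$.

Now let $D$ be a component of $G[F\setminus K]$. It avoids $R$, so it has at most $d$ neighbors in $A$. Hence it has no neighbor in some $A_i$, and it lies in a component of $G-K-N(A_i)$. Thus $N(D)\cap K'\in\Nn$.
\end{proof}

\paragraph{Dynamic programming.}
Let $\varphi(X)$ be the conjunction of $\psi(X)$ with a sentence saying that the treewidth is at most $d$.

\begin{lemma}\label{lem:dp}
Given a frame $(K,K',\Nn)$, one can find in polynomial time a pair $X\subseteq F$ such that $F$ fits the frame, $G[F]\models\varphi(X)$, and $X$ has maximum weight, or report that there is no such pair.
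\end{lemma}
\begin{proof}
Guess $X\cap K$. Call $(F,X)$ a \emph{solution} if $F$ fits the frame, $G[F]\models\varphi(X)$, and $X$ agrees with this guess. Take a tree decomposition $(T,\beta)$ of $G-K$ of width at most $\eta$ in which each node has at most two children. Let $V_u$ be the union of the bags in the subtree of $u$.

A \emph{partial solution} at $u$ is a pair $X_u\subseteq F_u\subseteq V_u$ such that every component $D$ of $G[F_u]$ has $N(D)\cap K'\in\Nn$. As $\Nn$ is closed under subsets, every solution restricts to a partial solution at $u$. A component of $G[F_u]$ is \emph{open} if it meets $\beta(u)$, and \emph{closed} otherwise. We order boundaries by a fixed order of $V(G)$, and we mark the vertices of $X_u\cup(X\cap K)$. The \emph{signature} of a partial solution consists of:
\begin{enumerate}
\item the sets $F_u\cap\beta(u)$ and $X_u\cap\beta(u)$, and for each open component its intersection with $\beta(u)$ and its neighborhood in $K'$;
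\item the type of the marked graph induced by the open components and their neighbors in $K'$, where the boundary consists of these neighbors and $F_u\cap\beta(u)$;
\item for each $N\in\Nn$, the type of the marked graph induced by $N$ and all closed components whose neighborhood in $K'$ is exactly $N$, with boundary $N$.
\end{enumerate}
All these graphs have boundaries of bounded size and bounded treewidth. By Theorem~\ref{thm:types}, signatures can be computed in polynomial time. Their number at each node is $(|\Nn|+1)^{\Oh(1)}2^{\Oh(|\Nn|)}=n^{\Oh(1)}$.

Suppose that we take a solution and replace its restriction to $V_u$ by a partial solution with the same signature. We claim that the result is a solution. By item~1, the components outside $K$ that are not closed at $u$ keep their neighborhoods in $K'$, so the new set fits the frame. By items~2 and~3, the new marked graph arises from the old one by $|\Nn|+1$ successive replacements as in Theorem~\ref{thm:types}(a). So it still satisfies $\varphi$.

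We compute a table at each node, from the leaves upward. A \emph{candidate} at $u$ is a partial solution whose restriction to $V_v$ is in the table of $v$, for each child $v$ of $u$. There are polynomially many candidates. For each signature, the table of $u$ keeps one candidate with $X_u$ of maximum weight.

We claim that every solution can be changed inside $V_u\setminus\beta(u)$, without losing weight, into a solution whose restriction to $V_u$ is in the table of $u$. By induction, do this for each child of $u$ in turn. The change for one child does not affect the restriction to the other. The restriction to $V_u$ is now a candidate, and we replace it by the table entry with the same signature.

So if a solution exists, then an optimal one arises by adding $K'$ and $X\cap K$ to an entry at the root. We test each entry by checking its treewidth and then evaluating $\psi$.
\end{proof}

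Lemmas~\ref{lem:frames} and~\ref{lem:dp} together solve $(\tw\le d,\psi)$-MWIS.

\paragraph{List 3-Coloring.}
Let $G\in\G(H,k)$, and compute the family of Theorem~\ref{thm:cover}. Color classes are independent, so we may guess members $U_1,U_2,U_3$ of the family that contain the three color classes. Remove color $i$ from the lists of all vertices outside $U_i$. While some vertex has a list of size one, color it, delete it, and update the lists of its neighbors. Reject the guess if a list becomes empty.

All remaining lists have at least two colors. Suppose that the remaining graph contains $K_{3t,3t}$. Each side has $t$ vertices whose lists contain a common pair of colors. The two pairs share a color $i$, so $U_i$ contains a $t$-biclique, which is impossible. Hence the remaining graph is $3t$-sparse. By Theorems~\ref{thm:log} and~\ref{thm:known}, we can find $\Oh(\log n)$ vertices whose removal leaves treewidth at most $\eta$. Try all their colorings, and finish by the standard dynamic programming on a tree decomposition. This completes the proof of Theorem~\ref{thm:main}.\qed

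\section{Conclusion}

Theorem~\ref{thm:cover} extends any algorithm for sparse induced subgraphs from biclique-free graphs to graphs with boundedly many anticomplete bicliques. For example, together with~\cite{ACDPR} it shows that MWIS is polynomial-time solvable in graphs that exclude a fixed forest of subdivided claws as an induced subgraph and have no $k$ pairwise anticomplete $s$-bicliques.

Our results do not settle the conjecture for $P_t$-free graphs that motivates~\cite{CCKPR}. Those graphs may contain many anticomplete cliques, and then no polynomial cover by sparse sets exists. We see two natural next steps. The first is to allow bicliques and remove only cliques.

\begin{problem}
Does every $kK_r$-free graph have polynomially many induced subgraphs of bounded clique number such that each independent set lies in one of them?
\end{problem}

The second is to impose the packing condition only locally. For $H=K_3$ and MWIS, the following question is due to Bodlaender, Fomin, and Korhonen~\cite{BFK}; see also~\cite{NR}.

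\begin{problem}
Let $H$ be planar. Is $(\tw\le d,\psi)$-MWIS polynomial-time solvable in graphs given with a tree decomposition in which no bag meets $k$ pairwise anticomplete minimal $H$-models?
\end{problem}

\end{document}
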